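\documentclass[12pt]{article}
\usepackage{amsmath}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \bea{\begin{eqnarray}}
\def \eea{\end{eqnarray}}
\def \mat#1#2{\langle #1 | #2 \rangle}
\def \od{\overline{D}^0}
\def \ba{\bar\alpha}
\def \bK{\bar K}
\def \re{{\rm Re}}

\begin{document}

\begin{center}
\large
{\bf Exact Determination of $D^0$--$\od$ Mixing and Relative Strong Phases
with Uncalibrated Tags at a Charm Factory}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

\begin{quote}
We express the strong phase $\delta$ in $D\to K^\mp\pi^\pm$, the mixing
parameters $x$ and $y$, and the amplitude ratios that describe CP violation
in closed form in terms of double-tag yields at a charm factory. Besides
$K\pi$ and semileptonic decays one needs two generic tags, whose amplitudes
may be unknown. No CP eigenstate, branching ratio, efficiency or Dalitz-plot
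parameter is used as input, provided that the efficiency factorizes between
the two mesons. The solution holds to all orders in $x$ and $y$ and for
arbitrary CP violation in mixing and decay. We show that hadronic yields at
the $\psi(3770)$ alone cannot fix $\delta$. We also derive the statistical
error, which reaches the Cram\'er--Rao bound for a wide class of tags. A
background-free estimate for 1~ab$^{-1}$ is
$\Delta\delta=0.4^\circ$--$0.6^\circ$, with no external input.
\end{quote}
\bigskip

Oscillations observed in $D^0\to K^+\pi^-$ measure the mixing parameters
$(x,y)$ only after a rotation by $\delta$, the strong phase between the
doubly-Cabibbo-suppressed (DCS) and Cabibbo-favored (CF) amplitudes. The
ratio of these amplitudes is $r\simeq0.06$, so half a degree in $\delta$
changes an unsuppressed rate by about $10^{-3}$ at most. Every input to a
measurement of this accuracy must be controlled at that level.

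Gronau, Grossman and Rosner \cite{GGR} proposed to obtain $\cos\delta$ from
correlated $D^0\od$ pairs in which one meson decays to a CP eigenstate. Their
method needs $r$ and tags of known CP, and it loses its first-order
sensitivity at $\delta=0$. Later work added semileptonic determinations of
$y$ \cite{AP}, global fits \cite{AS}, multibody tags \cite{coh,GGSZ}, and a
determination of $x$ and $y$ from the Dalitz plots of $C$-even and $C$-odd
pairs \cite{BPV}. CLEO constrained $\delta$ with like-sign kaons
\cite{CLEO09} and measured $\sin\delta$ \cite{CLEO12}, assuming CP symmetry
and using simulated efficiencies. BESIII has found
$\delta=(7.6^{+8.9+5.4}_{-9.7-6.4})^\circ$ at the $\psi(3770)$ \cite{BES22}
and a result of similar precision at higher energies \cite{BES25}. (We use the
convention of Ref.~\cite{GGR}; these papers quote $\delta+180^\circ$.) The
most complete proposal known to us is that of Wang {\it et al.} \cite{STCF},
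who project a statistical error of $0.58^\circ$ for 1~ab$^{-1}$ at the
$\psi(3770)$. Their fit neglects direct CP violation, is of second order in
$x$ and $y$, and takes efficiencies from simulation. It also holds fixed the
CP content of the tags and the bin parameters of $D\to K_S\pi^+\pi^-$.

In this note we remove all of these inputs and approximations. After a
semileptonic contribution is subtracted, each yield of $C=-1$ pairs becomes a
scalar product of two vectors in a plane. Two arbitrary tags supply
coordinates in this plane, and $2\delta$ is the angle between the vectors of
$K^-\pi^+$ and $K^+\pi^-$, Eq.~(\ref{delta}). Mixing distorts this result by
less than $0.001^\circ$. With $C=+1$ pairs, $x$ and $y$ follow exactly from
the eigenvalues of a $2\times2$ matrix of yields, Eq.~(\ref{eigen}), and the
distortion is removed as well.

Some of our tools are borrowed. The four-vector form of two-qubit
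correlations \cite{VDD}, the calibration of a detector from its own data up
to a gauge freedom, and rank tests of that calibration \cite{SPAM} are known
in quantum information. Optimal event weights are standard \cite{opt} and have
been used for the weak phase $\gamma$ \cite{weights}. To our knowledge the
closed-form solution and its error analysis are new. We first fix notation,
then treat $C=-1$ and $C=+1$ pairs, and close with the precision.

Assuming CPT invariance, the mass eigenstates are $D_{1,2}=pD^0\pm q\od$.
With $\Gamma$ their mean width, $x=(M_2-M_1)/\Gamma$ and
$y=(\Gamma_2-\Gamma_1)/2\Gamma$. For a completely specified final state $f$
we define
\beq
\alpha_f=\sqrt{p/q}\,\mat{f}{D^0}~,\qquad
\ba_f=\sqrt{q/p}\,\mat{f}{\od}~,\qquad \lambda_f=\ba_f/\alpha_f~,
\eeq
with squared amplitudes in units of $\Gamma$. Writing $K$ for $K^-\pi^+$ and
$\bK$ for $K^+\pi^-$, we have in general
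\beq\label{lam}
\lambda_K=|q/p|\,r\,e^{i(\phi-\delta)}~,\qquad
\lambda_{\bK}=|q/p|\,\bar r^{-1}e^{i(\phi+\delta)}~.
\eeq
CP symmetry would give $|q/p|=1$, $\phi=0$ and $\bar r=r$.

Our starting point is the exact time-integrated rate for a pair with
$C=\pm1$ \cite{Xing,GGR}, which is valid also when CP is violated:
\beq\label{rate}
\Gamma^\pm(f_1,f_2)=U_\pm|A^{(\pm)}|^2+V_\pm|B^{(\pm)}|^2
+2\re\,[W_\pm A^{(\pm)*}B^{(\pm)}]~.
\eeq
Here $A^{(\pm)}=\alpha_1\ba_2\pm\ba_1\alpha_2$,
$B^{(\pm)}=\alpha_1\alpha_2\pm\ba_1\ba_2$, and
\bea
U_-+V_-=\frac{1}{1-y^2}~,&& U_--V_-=\frac{1}{1+x^2}~,\nonumber\\
U_++V_+=\frac{1+y^2}{(1-y^2)^2}~,&& U_+-V_+=\frac{1-x^2}{(1+x^2)^2}~,
\nonumber\\
W_-=0~,&& W_+=\frac{y}{(1-y^2)^2}+\frac{ix}{(1+x^2)^2}~.
\eea

By a {\it class} $i$ we mean any selection applied to one $D$ meson. It
accepts the state $f$ with an unknown probability $\epsilon_i(f)$, which
includes acceptance, resolution and misidentification. We make two
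experimental assumptions.

(I) Once events other than $D^0\od$ pairs of the given $C$ are subtracted, a
pair is accepted with probability $\epsilon_i(f_1)\epsilon_j(f_2)$,
independently of the decay times. When both values of $C$ are used, the
functions $\epsilon_i$ are the same for both, up to an overall constant.

(II) The classes $K$ and $\bK$ contain only the corresponding decays. There
are also two classes $\ell^+$ and $\ell^-$, in practice semileptonic, whose
states have $\ba_f=0$ and $\alpha_f=0$, respectively.

\noindent
Nothing is assumed about the content of any other class. Its states $f$ may
include the later history of a neutral kaon, so CP violation and regeneration
of kaons are allowed.

Each class is described by four real numbers $(a_i,b_i,c_i,s_i)$:
\beq
a_i=\sum_f\epsilon_i|\alpha_f|^2~,\quad b_i=\sum_f\epsilon_i|\ba_f|^2~,\quad
z_i\equiv c_i+is_i=\sum_f\epsilon_i\,\alpha_f^*\ba_f~.
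\eeq
Let $n^\pm(i,j)$ be the expected yield, out of $N_\pm$ pairs, with one meson
in class $i$ and the other in class $j$. Events are counted twice if $i=j$.
Summing Eq.~(\ref{rate}) over final states gives
\bea\label{master}
n^\pm(i,j)/N_\pm&=&U_\pm[a_ib_j+b_ia_j\pm2\re(z_iz_j^*)]
+V_\pm[a_ia_j+b_ib_j\pm2\re(z_iz_j)]\nonumber\\
&&+\,2\re\,[W_\pm(a_iz_j^*+z_i^*a_j+b_iz_j+z_ib_j)]~.
\eea
This expression is bilinear. It therefore holds for any real linear
combination of classes, that is, for weighted events. We call such a
combination a {\it tag}. By (II), the leptons have four-vectors $(e_+,0,0,0)$
and $(0,e_-,0,0)$, with $e_\pm>0$ unknown. We now invert
Eq.~(\ref{master}).

\medskip
\leftline{\underline{\it Pairs with $C=-1$:}}
\medskip

($1^-$) \underline{Any tag against $\ell^\pm$.}

Equation (\ref{master}) separates into two parts,
\beq\label{split}
n^-(i,j)=N_-\,(a_i,b_i)\,H\binom{a_j}{b_j}-v_i\cdot v_j~,
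\eeq
where
\beq\label{v}
H=\begin{pmatrix}V_-&U_-\\U_-&V_-\end{pmatrix},\qquad
v_i=\sqrt{2N_-}\left(\frac{c_i}{\sqrt{1-y^2}}\,,\,
\frac{s_i}{\sqrt{1+x^2}}\right).
\eeq
Let $L$ be the $2\times2$ matrix of dilepton yields, and $n^-(\ell,j)$ the
column with entries $n^-(\ell^\pm,j)$. With $E={\rm diag}(e_+,e_-)$ one has
$L=N_-EHE$ and $n^-(\ell,j)=N_-EH(a_j,b_j)^T$. Since $\det H\neq0$,
\beq
\binom{h_j^+}{h_j^-}\equiv L^{-1}n^-(\ell,j)=\binom{a_j/e_+}{b_j/e_-}~.
\eeq
Thus the {\it subtracted} tag
$\tilde\jmath\equiv j-h_j^+\ell^+-h_j^-\ell^-$ is constructed from data
alone, and its four-vector is $(0,0,c_j,s_j)$.
\medskip

($2^-$) \underline{Any two tags.}

Applying Eq.~(\ref{split}) to subtracted tags, we find
\beq\label{G}
G(i,j)\equiv-n^-(\tilde\imath,\tilde\jmath)
=n^-(i,\ell)L^{-1}n^-(\ell,j)-n^-(i,j)=v_i\cdot v_j~.
\eeq
Call two tags $u_1,u_2$ {\it generic} if the measured matrix
${\cal G}_{ab}=G(u_a,u_b)$ is nonsingular. This means that their average
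strong phases differ modulo $\pi$, as they do for two suitable regions of the
$K_S\pi^+\pi^-$ Dalitz plot. Let $T$ be the matrix with rows
$v_{u_1},v_{u_2}$. Then ${\cal G}=TT^T$ and $G(u,j)=Tv_j$. The matrix
${\cal G}^{-1/2}T$ is orthogonal, so
\beq\label{frame}
v_j={\cal G}^{-1/2}G(u,j)
\eeq
for every tag $j$, up to one common rotation or reflection.
\medskip

($3^-$) \underline{$K^\mp\pi^\pm$ against two generic tags.}

Put $g_a=G(u_a,K)$ and $\bar g_a=G(u_a,\bK)$. From $v_K=T^{-1}g$ and
$v_{\bK}=T^{-1}\bar g$ we obtain
\beq
v_K\cdot v_{\bK}=g^T{\cal G}^{-1}\bar g~,\qquad
v_K\times v_{\bK}=(g_1\bar g_2-g_2\bar g_1)/\det T~,
\eeq
where $\det T=\pm\sqrt{\det{\cal G}}$. The angle $2\delta'$ from $v_K$ to
$v_{\bK}$ is therefore
\beq\label{delta}
2\delta'=\pm\arg\left[\,g^T{\cal G}^{-1}\bar g
+i\,\frac{g_1\bar g_2-g_2\bar g_1}{\sqrt{\det{\cal G}}}\,\right].
\eeq
By Eq.~(\ref{lam}), the angle from $z_K$ to $z_{\bK}$ is $2\delta$, whatever
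the value of $\phi$. The map (\ref{v}) from $z$ to $v$ takes a polar angle
$\theta$ to an angle $\theta'$ in the same quadrant, with
$\tan\theta=\kappa\tan\theta'$ and $\kappa^2=(1+x^2)/(1-y^2)$. Equivalently,
$(\kappa+1)\sin(\theta-\theta')=(\kappa-1)\sin(\theta+\theta')$. Applying
this to both vectors gives, modulo $\pi$,
\beq
|\delta'-\delta|\le\arcsin\frac{\kappa-1}{\kappa+1}
\simeq\frac{x^2+y^2}{4}~.
\eeq
For $x=0.405\%$ and $y=0.636\%$, the averages quoted in Ref.~\cite{STCF},
the bound is $0.0008^\circ$. It holds for CP violation of any size.

The choice between $\delta$ and $\delta+\pi$ is the convention that says
which mass eigenstate is mainly CP-odd. Any tag known to be mainly CP-odd
settles it. We return to the overall sign below. If $K$ and $\bK$ are replaced
by conjugate regions of a multibody decay, Eq.~(\ref{delta}) gives the average
strong phase of the accepted events.
\medskip

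($4^-$) \underline{Hadronic tags only.}

The leptons cannot simply be omitted. For complex $\eta$, transform the
amplitudes of all observed hadronic states by
\beq\label{gauge}
\alpha_f\pm\ba_f\to e^{\pm\eta}(\alpha_f\pm\ba_f)~,\qquad
\lambda_f\to\frac{\lambda_f+\tanh\eta}{1+\lambda_f\tanh\eta}~.
\eeq
Both $A^{(-)}$ and $B^{(-)}$ are linear combinations of
$(\alpha_1+\ba_1)(\alpha_2-\ba_2)$ and $(\alpha_1-\ba_1)(\alpha_2+\ba_2)$.
Hence no hadronic double-tag yield changes.

This remains an obstacle even if CP is conserved and all efficiencies are
known. The transformation commutes with $\alpha\leftrightarrow\ba$, so it
respects CP symmetry and leaves CP eigenstates at $\lambda=\pm1$. For
$\eta=i\chi$ with $\chi$ real it also preserves $a_j+b_j$ and $c_j$, and with
them all single-tag yields. Yet
\beq
d\delta/d\chi=-(1/r-r)\cos\delta~.
\eeq
A determination of $\delta$ from hadronic $C=-1$ yields must thus import
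$\chi$ from flavor-tagged data, for instance through $r$ or through
Dalitz-plot fractions. This extends to all orders, and to all multibody tags,
a degeneracy noted in Ref.~\cite{AS}.

Suppose the imported sample consists of $n_0$ decays of a $D^0$ into a set of
states closed under CP, so that $\sum a_j=\sum b_j$. Since
$da_j/d\chi=-2s_j$ and $s_j^2\le a_jb_j$, its Fisher information on $\chi$
is $n_0\sum_j(4s_j^2/a_j)/\sum_ja_j\le4n_0$. The Cram\'er--Rao inequality
then gives
\beq\label{floor}
\Delta\delta\ge\frac{(1-r^2)|\cos\delta|}{2r\sqrt{n_0}}
\eeq
for any number of hadronic double tags. For $n_0=10^5$ this is $1.5^\circ$. A
projection that holds the flavor-tagged inputs fixed omits this error. In our
method $\chi$ is measured in the same sample, and its error is included below.

\medskip
\leftline{\underline{\it Pairs with $C=+1$:}}
\medskip

($1^+$) \underline{$\ell^\pm$ against two generic tags.}

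We take $0<|x|,|y|<1$. Subtract $u_1$ and $u_2$ with the coefficients
$h^\pm$ found from $C=-1$ pairs. As observed in Ref.~\cite{BPV}, the channels
$D^0\od\gamma$ and $D^0\od\pi^0$ supply both values of $C$ with similar
kinematics. From $2\times2$ blocks of $C=+1$ yields form
\beq
\Omega=[n^+(\ell,\ell)]^{-1}\,n^+(\ell,\tilde u)\,
[n^+(\tilde u,\tilde u)]^{-1}\,n^+(\tilde u,\ell)~.
\eeq
The eigenvalues of $\Omega$ are exactly
\beq\label{eigen}
\left(\frac{2y}{1+y^2}\right)^2\qquad{\rm and}\qquad
-\left(\frac{2x}{1-x^2}\right)^2~.
\eeq

To prove this, note that a change of basis among the $\tilde u_a$ leaves
$\Omega$ unchanged, while a change of basis among the leptons is a similarity
transformation. We may therefore use the tags
\beq
\sigma_\pm=\ell^+/e_+\pm\ell^-/e_-=(1,\pm1,0,0)~,\quad
\hat c=(0,0,1,0)~,\quad\hat s=(0,0,0,1)~.
\eeq
The last two lie in the span of the $\tilde u_a$ because the $u_a$ are
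generic. By Eq.~(\ref{master}), the only nonzero $C=+1$ yields among these
four tags are
\bea\label{blocks}
n^+(\sigma_+,\sigma_+)=n^+(\hat c,\hat c)=2N_+\frac{1+y^2}{(1-y^2)^2}~,&&
n^+(\sigma_+,\hat c)=\frac{4N_+y}{(1-y^2)^2}~,\nonumber\\
-n^+(\sigma_-,\sigma_-)=n^+(\hat s,\hat s)=2N_+\frac{1-x^2}{(1+x^2)^2}~,&&
n^+(\sigma_-,\hat s)=\frac{4N_+x}{(1+x^2)^2}~.
\eea
In this basis $\Omega$ is diagonal, with the entries (\ref{eigen}). Their
signs distinguish them, and they fix $|x|$ and $|y|$ uniquely. The
sensitivity is of first order, because the measured block
$n^+(\ell,\tilde u)$ is linear in $x$ and $y$.
\medskip

($2^+$) \underline{Amplitude ratios and CP violation.}

The eigenvector of $\Omega$ with positive eigenvalue is $(1/e_+,1/e_-)$. It
gives $\sigma_\pm$ up to a common positive factor. The conditions
$n^+(\sigma_-,\hat c)=0$ and $n^+(\sigma_+,\hat s)=0$ then identify the
directions of $\hat c$ and $\hat s$ in the span of the $\tilde u_a$. Their
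normalizations follow from two consequences of Eq.~(\ref{split}),
\beq
n^-(\hat c,\hat c)=-n^-(\sigma_+,\sigma_+)~,\qquad
n^-(\hat s,\hat s)=n^-(\sigma_-,\sigma_-)~.
\eeq
The four tags are mutually orthogonal with respect to $n^-$. The component of
a class $j$ along any one of them, $t$, is thus
$j_t=n^-(j,t)/n^-(t,t)$, and
\beq\label{ratio}
\frac{z_j}{a_j}=\frac{j_{\hat c}+i\,j_{\hat s}}{j_{\sigma_+}+j_{\sigma_-}}~,
\qquad
\frac{b_j}{a_j}=\frac{j_{\sigma_+}-j_{\sigma_-}}{j_{\sigma_+}+j_{\sigma_-}}~.
\eeq
The unknown common factor cancels. For a class consisting of one state, the
first ratio is $\lambda_f$. In particular $\lambda_K$ and $\lambda_{\bK}$,
and hence $\delta$ and $\phi$, are obtained exactly.

Single tags separate $|q/p|$ from $r/\bar r$. They are double tags with the
class that accepts every decay, for which CPT gives $b/a=|q/p|^2$. The
single-tag yields of any four linearly independent tags fix the four-vector
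of this class.

Only the signs of $\hat c$ and $\hat s$ remain free, and
Eq.~(\ref{blocks}) ties them to the signs of $y$ and $x$. The replacements
$(y,c_j)\to(-y,-c_j)$ and $(x,s_j)\to(-x,-s_j)$ are exact symmetries of
Eq.~(\ref{master}), so no analysis of these yields alone can do better.
Their product merely interchanges $D_1$ and $D_2$. The remaining physical
ambiguity reverses $x$, $\delta$ and $\phi$ together. It is resolved by one
known sign, such as $x>0$.
\medskip

Three practical comments are in order. First, Eqs.~(\ref{delta}) and
(\ref{eigen}) depend only on the span of $\ell^+$ and $\ell^-$, so confusing
one semileptonic class with the other does not bias them. Second, events with
two neutrinos need not be reconstructed. Both forms $n^\pm$ are nondegenerate,
by Eqs.~(\ref{split}) and (\ref{blocks}). For four linearly independent
hadronic tags $t$ one therefore has
\beq\label{rank}
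n^\pm(i,j)=n^\pm(i,t)\,[n^\pm(t,t)]^{-1}\,n^\pm(t,j)~,
\eeq
which supplies the dilepton yields. Third, overlap between the decay products
of the two mesons violates assumption (I) at some level, and this must be
corrected for. Wherever both sides of Eq.~(\ref{rank}) are measured, it
provides a necessary condition that can be checked on data.

We turn to the statistical error on $\delta$. We take finitely many disjoint
classes with independent Poisson counts and work in the limit of large
$N\equiv N_-$, keeping the leading order in $r$. We evaluate the error at
$x=y=0$, for CP-symmetric amplitudes and selections. The estimator itself
assumes neither. Complex numbers are now written as plane vectors, so that
\beq
n(i,j)=N(a_ib_j+b_ia_j-2z_i\cdot z_j)~,\qquad G(i,j)=2Nz_i\cdot z_j~.
\eeq
Put $e_\pm=e_\ell$ and $(a_K,b_K,z_K)=e_K(1,r^2,k)$, where $k=r\hat k$
represents $\lambda_K$. Since $n(\tilde\imath,\ell^\pm)=0$, fluctuations of
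the $h^\pm$ drop out of Eq.~(\ref{G}) to first order:
\beq\label{dG}
dG(i,j)=-dn(\tilde\imath,\tilde\jmath)~,\qquad
\tilde K=K-(e_K/e_\ell)(\ell^++r^2\ell^-)~.
\eeq
We combine three estimates of $v_K$. Each rests on the identity (\ref{G}), so
a poor choice of weights increases the error without causing a bias at large
$N$.
\medskip

(a) \underline{Tags of mixed flavor.}

These are classes $j$ with $a_j$ and $b_j$ of the same order, such as CP
eigenstates and regions of $K_{S,L}\pi^+\pi^-$. Define a pair of tags
$t=\sum_jw_j\,j$ by the vector weights
\beq\label{Q}
w_j=\frac{z_j}{b_j}-\frac{\sum z_i}{\sum b_i}~,\qquad
Q\equiv\sum_jb_jw_jw_j^T~.
\eeq
Then $\sum w_jb_j=0$ and $\sum w_jz_j^T=Q$, which we take to be nonsingular.
Find the vectors $v_t$ from Eq.~(\ref{frame}), with $u_a$ of mixed flavor,
and solve $G(t,K)=v_t\cdot v_K$. The expected value of $G(t,K)$ is
$2Ne_KQk$. By Eq.~(\ref{dG}) its leading fluctuation is
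\beq
-\sum_jw_j\,[\,dn(j,K)-(e_K/e_\ell)\,dn(j,\ell^+)\,]~,
\eeq
since every other term has a variance suppressed by at least $r^2$. With
$n(j,K)\simeq Ne_Kb_j$ and $n(j,\ell^+)=Ne_\ell b_j$, we obtain
\beq
{\rm Cov}(k)=\frac{1}{4N}\left(\frac1{e_K}+\frac1{e_\ell}\right)Q^{-1}~.
\eeq
The measured $v_t$ have relative errors of order $N^{-1/2}$. These move $k$
only by $O(rN^{-1/2})$, so calibrating the tags costs nothing at leading
order.
\medskip

(b) \underline{Wrong-sign leptons.}

The length of $v_K$ follows from $G(K,K)=2Ne_K^2|k|^2$. The leading
fluctuation is $2(e_K/e_\ell)\,dn(K,\ell^+)$, and
$n(K,\ell^+)=Ne_Ke_\ell r^2$. Hence ${\rm Var}|k|=1/(4Ne_Ke_\ell)$.
\medskip

(c) \underline{Like-sign multibody tags.}

Regions $m$ of $K^-\pi^+\pi^0$ or $K^-\pi^+\pi^+\pi^-$ have
$(a,b,z)=a_m(1,\rho_m,\zeta_m)$, with $\rho_m=O(r^2)$ and $\zeta_m=O(r)$.
Define
\beq
d_m=\frac{\rho_m+r^2-2\zeta_m\cdot k}{e_K}+\frac{\rho_m}{e_\ell}
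+k^TQ^{-1}k~,
\eeq
and let $\bar\zeta$ be the mean of the $\zeta_m$ with weights $a_m/d_m$.
Form the pair $t'=\sum_mw_m\,m$ with $w_m=(\zeta_m-\bar\zeta)/d_m$. Then
$\sum w_ma_m=0$, and
\beq
\sum_mw_mz_m^T=P\equiv\sum_m\frac{a_m}{d_m}
(\zeta_m-\bar\zeta)(\zeta_m-\bar\zeta)^T~.
\eeq
Find $v_{t'}$ from $G(t',t)=2NPQ$, and then $v_K$ from $G(t',K)=2Ne_KPk$.
To leading order,
\bea
2Ne_KP\,dk&=&dG(t',K)-e_K\,dG(t',t)\,Q^{-1}k\\
&=&-\sum_mw_m\Big[dn(m,K)-\frac{e_K}{e_\ell}dn(m,\ell^+)
-e_K\,dn(m,t)\,Q^{-1}k\Big]~.\nonumber
\eea
The three terms in the bracket are independent, and $n(m,t)$ has covariance
$Na_mQ$. The bracket therefore has variance $Ne_K^2a_md_m$, which is of order
$r^2$; the omitted terms have variances of order $r^4$. It follows that the
inverse covariance of $k$ is $4NP$.
\medskip

The leading fluctuations in (a), (b) and (c) involve disjoint sets of events,
so the inverse covariances add in a least-squares combination. The conjugate
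classes give $v_{\bK}$ independently and with equal precision. Let $\hat n$
be the unit vector along $dk/d\delta$. Since $\delta$ is half the difference
of two polar angles,
\beq\label{error}
(\Delta\delta)^2=\frac{\hat n^TF^{-1}\hat n}{8Nr^2}~,\qquad
F=\frac{e_Ke_\ell}{e_K+e_\ell}\,Q+e_Ke_\ell\,\hat k\hat k^T+P~.
\eeq
This error stays finite at $\delta=0$. No amplitude model is needed for the
weights, which can be estimated from the measured $v_j$ and $h_j^\pm$. At the
expected yields the result does not depend on the weights, so their errors do
not enter to first order.

Without the classes (c), Eq.~(\ref{error}) is the best possible result
whenever $\sum z_j=0$, that is, when the CP-even and CP-odd content of the
tags balance. To see this, grant an analyst CP symmetry and the values of $x$,
$y$, $N$, $e_K$ and $e_\ell$. Grant also all four-vectors of type (a), up to
the transformation (\ref{gauge}). Only $\eta$ and $k$ are then unknown. To
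leading order,
\bea
dn(j,\ell^+)&=&2Ne_\ell\,z_j\cdot d\eta~,\qquad
dn(j,K)=2Ne_K\,z_j\cdot(d\eta-dk)~,\nonumber\\
dn(K,\ell^+)&=&2Ne_Ke_\ell\,k\cdot dk~.
\eea
The conjugate yields contribute equally. The only other double-tag yield that
varies is $n(K,\bK)$, which contributes at order $r^2$. The Fisher
information $\sum(dn)^2/n$ is thus
\beq
8N\left[e_\ell\,d\eta^TQ\,d\eta+e_K(d\eta-dk)^TQ(d\eta-dk)
+e_Ke_\ell(\hat k\cdot dk)^2\right].
\eeq
Its minimum over $d\eta$ is $8N\,dk^TF\,dk$ with $P=0$. The Cram\'er--Rao
bound for these double tags therefore coincides with Eq.~(\ref{error}), even
for this better-informed analyst. With the classes (c), Eq.~(\ref{error}) is
attainable, but we do not claim that it is optimal.

For a numerical estimate we take $N=3.6\times10^9$, corresponding to
1~ab$^{-1}$, with $r=0.05855$ and $\delta=11.4^\circ$ as quoted in
Ref.~\cite{STCF}. The efficiencies of Ref.~\cite{AS} give $e_K=2.6\%$, and
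$2.2\%$ for $Ke\nu$. We assume $e_\ell=4\%$ when $Ke\nu$ and $K\mu\nu$ are
combined. The like-sign classes are listed in Table~\ref{tab:in}. These
numbers serve only to forecast the error.

\begin{table}
\caption{Like-sign classes. The last three columns are computed from the
amplitude ratios, coherence factors and phases of Ref.~\cite{BES26}, as listed
in Ref.~\cite{STCF}. The values of $a_m$ are assumed.\label{tab:in}}
\begin{center}
\begin{tabular}{l c c c c} \hline
Class & $a_m$ (\%) & $\rho_m/r^2$ & $\zeta_m\cdot\hat k/r$ &
$\zeta_m\cdot\hat n/r$ \\ \hline
$K3\pi$, bin 1 & 0.8 & 0.876 & 0.259 & $-0.622$ \\
$K3\pi$, bin 2 & 0.8 & 1.036 & 0.616 & $-0.241$ \\
$K3\pi$, bin 3 & 0.8 & 1.002 & 0.782 & $-0.172$ \\
$K3\pi$, bin 4 & 0.8 & 0.681 & 0.163 & $+0.415$ \\
$K\pi\pi^0$    & 5.0 & 0.567 & 0.538 & $+0.171$ \\ \hline
\end{tabular}
\end{center}
\end{table}

We set $Q={\rm diag}(Q_c,Q_s)$ in the $(c,s)$ plane and assume $Q_c=2\%$,
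which lies between the CP-tagging rates of Refs.~\cite{GGR} and \cite{AS}. A
self-conjugate mode with branching ratio times efficiency $e$ contributes
$\sum s_j^2/b_j\equiv\xi e$ to $Q_s$. The usual eight pairs of
$K_S\pi^+\pi^-$ bins \cite{BES20} give $\xi\approx1/4$. When the classes
resolve both the magnitude and the phase of $\lambda_f$, $\xi$ rises to the
average of $\sin^2(\arg\lambda_f)$, which is $1/2$ for evenly spread phases.
We assume $e=0.8\%$ for $K_S\pi^+\pi^-$ and $1.6\%$ for $K_L\pi^+\pi^-$.

The results are given in Table~\ref{tab:out}. In its first row, for example,
the elements of $10^5F$ in the basis $(\hat k,\hat n)$ are $136$ and $9.2$
on the diagonal and $-5.8$ off it. That row has the multibody modes and bins
of Ref.~\cite{STCF}. It gives $0.61^\circ$ with every tag calibrated from the
data, compared with their $0.58^\circ$ with fixed inputs. Finer weights and
$K_L$ tags reduce the error to as little as $0.36^\circ$. For the
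20.3~fb$^{-1}$ collected by BESIII, the last column scales to
$2.6^\circ$--$4.3^\circ$.

\begin{table}
\caption{Statistical error on $\delta$ from Eq.~(\ref{error}) for 1~ab$^{-1}$
at the $\psi(3770)$, without background.\label{tab:out}}
\begin{center}
\begin{tabular}{l c c c c} \hline
Dalitz-plot tags & $\xi$ & $Q_s$ (\%) & (a)+(b) & (a)+(b)+(c) \\ \hline
$K_S\pi^+\pi^-$     & 1/4 & 0.2 & $0.91^\circ$ & $0.61^\circ$ \\
$K_S\pi^+\pi^-$     & 1/2 & 0.4 & $0.68^\circ$ & $0.52^\circ$ \\
$K_{S,L}\pi^+\pi^-$ & 1/4 & 0.6 & $0.57^\circ$ & $0.46^\circ$ \\
$K_{S,L}\pi^+\pi^-$ & 1/2 & 1.2 & $0.41^\circ$ & $0.36^\circ$ \\ \hline
\end{tabular}
\end{center}
\end{table}

These figures are analytic estimates, and the comparison is only indicative.
Reference~\cite{STCF} allows for backgrounds, whereas we do not. The $K_L$
rows also require that these tags be selected opposite a semileptonic decay,
as envisaged in Ref.~\cite{AS}, without violating assumption (I).

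The errors on the mixing parameters follow as in (a). For small $x$ and $y$,
the yield $n^+(\ell^+,\tilde t)$ has expected value $2N_+e_\ell Q\,(y,x)^T$
and fluctuation $dn^+(\ell^+,t)-(N_+/N_-)\,dn^-(\ell^+,t)$. Using both
lepton charges, we find
\beq
{\rm Cov}(y,x)=\frac{1}{8e_\ell}
\left(\frac1{N_+}+\frac1{N_-}\right)Q^{-1}~.
\eeq
For $N_\pm=2\times10^9$ and the last row of Table~\ref{tab:out}, this gives
$\Delta x\simeq5\times10^{-4}$ and $\Delta y\simeq4\times10^{-4}$. These do
not improve on the $4.3\times10^{-4}$ and $2.3\times10^{-4}$ projected in
Ref.~\cite{STCF} with hadronic flavor tags and fixed inputs. For $x$ and $y$
the advantage of Eq.~(\ref{eigen}) is that it is exact and needs no hadronic
input, no efficiency and no assumption about CP.

\begin{thebibliography}{99}

\bibitem{GGR} M. Gronau, Y. Grossman and J. L. Rosner, Phys.\ Lett.\ B
{\bf 508} (2001) 37, hep-ph/0103110.

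\bibitem{AP} D. Atwood and A. A. Petrov, Phys.\ Rev.\ D {\bf 71} (2005)
054032.

\bibitem{AS} D. M. Asner and W. M. Sun, Phys.\ Rev.\ D {\bf 73} (2006)
034024; {\bf 77} (2008) 019901(E), hep-ph/0507238.

\bibitem{coh} D. Atwood and A. Soni, Phys.\ Rev.\ D {\bf 68} (2003) 033003.

\bibitem{GGSZ} A. Giri, Y. Grossman, A. Soffer and J. Zupan, Phys.\ Rev.\ D
{\bf 68} (2003) 054018.

\bibitem{BPV} A. Bondar, A. Poluektov and V. Vorobiev, Phys.\ Rev.\ D
{\bf 82} (2010) 034033.

\bibitem{CLEO09} CLEO Collaboration, arXiv:0903.4853.

\bibitem{CLEO12} CLEO Collaboration, arXiv:1210.0939.

\bibitem{BES22} BESIII Collaboration, Eur.\ Phys.\ J. C {\bf 82} (2022) 1009.

\bibitem{BES25} BESIII Collaboration, arXiv:2506.07907.

\bibitem{STCF} Y.-H. Wang, Y.-F. Wu, P.-R. Li, Y. Zhang and X.-R. Lyu,
arXiv:2610.36529.

\bibitem{VDD} F. Verstraete, J. Dehaene and B. De Moor, Phys.\ Rev.\ A
{\bf 64} (2001) 010101.

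\bibitem{SPAM} S. T. Merkel {\it et al.}, Phys.\ Rev.\ A {\bf 87} (2013)
062119; C. Jackson and S. J. van Enk, Phys.\ Rev.\ A {\bf 92} (2015) 042312.

\bibitem{opt} D. Atwood and A. Soni, Phys.\ Rev.\ D {\bf 45} (1992) 2405.

\bibitem{weights} A. Poluektov, Eur.\ Phys.\ J. C {\bf 78} (2018) 121;
BESIII and LHCb Collaborations, arXiv:2604.05701 and arXiv:2604.05712.

\bibitem{Xing} Z.-Z. Xing, Phys.\ Rev.\ D {\bf 55} (1997) 196.

\bibitem{BES26} BESIII Collaboration, arXiv:2602.13002.

\bibitem{BES20} BESIII Collaboration, Phys.\ Rev.\ D {\bf 101} (2020) 112002.

\end{thebibliography}

\end{document}
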